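# Smooth maximal solutions of the semiclassical Einstein equation on all spatially homogeneous spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the semiclassical Einstein equation for a free scalar field of any mass and any curvature coupling ξ ≠ 1/6. We treat every spatially homogeneous geometry: Robertson–Walker of any spatial curvature, all Bianchi types, and Kantowski–Sachs. We prove that compatible Hadamard data have a unique maximal smooth solution. This solution can end in finite time only if the second fundamental form or the curvature blows up. We also solve the infinite tower of compatibility conditions with positive states: every Taylor series of homogeneous metrics with nonzero initial expansion is that of an exact solution.

## 1. Introduction and results

The semiclassical Einstein equation is
$$E_{ab}:=G_{ab}+\Lambda g_{ab}-8\pi G_N\langle T_{ab}\rangle_\omega=0, \tag{1.1}$$
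where ω is a state of a quantum field obeying $(-\Box+m^2+\xi R)\phi=0$.

### Previous results

The existence theory for the nonlinear cosmological problem concerns spatially flat Robertson–Walker metrics.

- Pinamonti [2] and Pinamonti–Siemssen [3] treated conformal coupling with special renormalisation constants. Maximal solutions are obtained in [3].
- Meda, Pinamonti and Siemssen [1] treated ξ ≠ 1/6. They assume $m>0$, positive initial mode frequencies and a sufficiently regular pure state, and obtain a unique local *mild* solution with $C^3$ scale factor. They leave open strong solutions, maximal solutions, spatial curvature and less symmetric backgrounds.
- Gottschalk and Siemssen [4] obtained smooth solutions for general ξ when the moments of the state obey analyticity-type growth bounds. These solutions are local for "thermal-like" data and maximal for "vacuum-like" data. They also showed that their set of consistent data is nonempty.

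Juárez-Aubry, Kay, Miramontes and Sudarsky [5] conjectured that Hadamard data satisfying an infinite tower of constraints determine a unique Hadamard solution. The other existence results I know concern static or maximally symmetric spacetimes, conformal fields or special states (see the survey [6]), or the linearisation at Minkowski space [7].

### Setting

Let a Lie group $\mathcal G$ act smoothly and transitively on a connected 3-manifold Σ, preserving some Riemannian metric. Let $\mathcal V$ be the finite-dimensional space of invariant symmetric 2-tensors, and $\mathcal V_+$ its open cone of metrics. A smooth curve $h:I\to\mathcal V_+$ defines the globally hyperbolic metric
$$g_h=-dt^2+h(t).$$
Put $K=\dot h/2$ and $\theta=\operatorname{tr}_hK$.

Only the two-point function enters (1.1). A *state* therefore means a positive bisolution with the canonical antisymmetric part. It is determined by its Cauchy data, the equal-time correlations of $(\phi,\dot\phi)$. A *solution* is a smooth curve $h$ together with a $\mathcal G$-invariant Hadamard state on $g_h$ satisfying (1.1) pointwise.

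Throughout, ξ ≠ 1/6. The constants $m\ge0$, $G_N>0$, Λ and all renormalisation constants are arbitrary.

**Definition.** Data $(h_0,K_0,W_0)$ are *compatible* if there is a smooth curve $h_*$, with $h_*(0)=h_0$ and $\dot h_*(0)=2K_0$, such that:

- $W_0$ is the Cauchy datum at $t=0$ of an invariant Hadamard state on $g_{h_*}$;
- the resulting tensor $E_{ab}$ vanishes to infinite order at $t=0$.

This is our formulation of the tower of constraints of [5]. It is clearly necessary for a solution to exist.

**Theorem A.** Compatible data have a solution on an interval $(t_-,t_+)\ni0$ of which every other solution with these data is a restriction. If $t_+<\infty$, then
$$\limsup_{t\to t_+}\big(|K|_h+|\mathrm{Riem}(\partial_t,\cdot,\partial_t,\cdot)|_h\big)=\infty .$$
The same holds at $t_-$.

**Theorem B.** Let $h_0\in\mathcal V_+$ and $h_1,h_2,\ldots\in\mathcal V$ be arbitrary, with $\operatorname{tr}_{h_0}h_1\ne0$. There is a solution with $h^{(j)}(0)=h_j$ for every $j$.

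For Robertson–Walker metrics of any spatial curvature, one may thus prescribe $a(0)>0$, $\dot a(0)\neq0$ and all higher derivatives. One obtains a $C^\infty$ solution with a Hadamard state, which persists as long as $\dot a/a$ and $\ddot a/a$ stay bounded.

Compared with [1], the solutions are smooth and maximal, and the restrictions on mass, frequencies and purity disappear. Compared with [4], no growth condition is imposed on the state. Unlike both, we need neither spatial flatness nor isotropy. Theorem A proves the existence and uniqueness conjectured in [5] within the homogeneous class. Its continuation criterion involves only two derivatives of the metric, although the equation is nonlocal and of order higher than four.

We do not treat ξ = 1/6, nor the non-Hadamard data that [1] also allows. The states constructed for Theorem B need not be pure.

The idea of inverting a logarithmic Volterra operator comes from [1]. The new steps are tame estimates of all orders, proved without separating variables, and the construction of data.

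### Standard facts

**(H1)** A state is Hadamard if and only if its wavefront set has the positive-frequency form of [8]. Two Hadamard states differ by a smooth kernel. A state that is Hadamard near one Cauchy surface is Hadamard everywhere. Massive ultrastatic ground states are Hadamard. These facts allow any smooth real potential in the field equation [8, 9, 10].

**(H2)** The conserved stress tensor is
$$\langle T_{ab}\rangle_\omega(p)=\lim_{p'\to p}D_{ab}(\omega-H)(p,p')+\Theta_{ab}(p),$$
see [11]. Here $H$ is the truncated Hadamard parametrix, and $\Theta_{ab}$ is a local curvature term with at most four derivatives. The operator $D_{ab}$ is the point-split form of
$$\nabla_a\phi\nabla_b\phi-\tfrac12g_{ab}(\nabla^c\phi\nabla_c\phi+m^2\phi^2)+\xi(G_{ab}-\nabla_a\nabla_b+g_{ab}\Box)\phi^2. \tag{1.2}$$
We may freeze its coefficients at $p$ in a chart. For fixed spacelike $z$,
$$D_{ab}H(p,p+\rho z)=\sum_{j=0}^4c_j\rho^{-j}+c\log\rho+o(1).$$
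By dimension counting, the coefficients depend smoothly on $g(p)$ and polynomially on its derivatives, with at most four derivatives in each monomial [12].

For invariant $E$, the identity $\nabla^aE_{ab}=0$ is a finite-dimensional linear system
$$\partial_t(E_{00},E_{0i})=M_1(t)(E_{00},E_{0i})+M_2(t)(E_{ij}). \tag{1.3}$$

We also use the classical pseudodifferential calculus, including powers of elliptic operators, Egorov's theorem and the Lax parametrix [14].

## 2. A local model and its adiabatic expansion

Fix $o\in\Sigma$, an invariant measure μ, and coordinates on a ball $B_{3\delta}$ centred at $o$ in which $\mu=dx$. Then $d\mathrm{vol}_h=v\,\mu$, where $v=\sqrt{\det h_{ij}(o)}$. Since $R=R_h+2\dot\theta+\theta^2+|K|^2$, the field $\psi=v^{1/2}\phi$ satisfies $\ddot\psi+A\psi=0$ with
$$A=-\partial_ih^{ij}\partial_j+V,$$
$$V=m^2+\xi R-\tfrac12\dot\theta-\tfrac14\theta^2=(\xi-\tfrac14)\operatorname{tr}_h\ddot h+(\text{terms in }h,\dot h).$$

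Embed the ball in a flat torus. Replace $h^{ij}(x)$ by $\chi h^{ij}(x)+(1-\chi)h^{ij}(o)$, where the cutoff χ equals 1 on $B_{2\delta}$. Until Section 6, operators act on this torus. Let $\Psi^d$ denote the classical pseudodifferential operators of order $d$. A general operator has *order* $d$ if it is bounded $H^s\to H^{s-d}$ for all $s$.

Put
$$\epsilon=(1-\partial_ih^{ij}\partial_j)^{1/2},\qquad e=(h^{ij}k_ik_j)^{1/2},$$
$$\mathcal A=\begin{pmatrix}0&1\\-A&0\end{pmatrix},\qquad \Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad S_0=\frac1{\sqrt2}\begin{pmatrix}\epsilon^{1/2}&-i\epsilon^{-1/2}\\ \epsilon^{1/2}&i\epsilon^{-1/2}\end{pmatrix}.$$
The equal-time correlations of $(\psi,\dot\psi)$ are $C+\frac i2\Omega$. The real symmetric *covariance* $C$ satisfies
$$\dot C=\mathcal DC:=\mathcal AC+C\mathcal A^*.$$

We use three notions.

- A $2\times2$ matrix $Z$ has *degree* $d$ if $Z_{ab}$ has order $d+a+b-3$. Equivalently, $S_0ZS_0^*$ has order $d$.
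- For classical $Z$, let $\sigma_+(Z)$ and $\sigma_-(Z)$ be the upper right and lower left entries of the principal symbol of $S_0ZS_0^*$. We call $Z$ *off-diagonal* if the other two entries vanish.
- A function of the jet of $h$ has *weight* ≤ $w$ if it is a finite sum of monomials $h^{(l_1)}\cdots h^{(l_r)}$, with $l_i\ge1$ and $\sum l_i\le w$, times coefficients smooth in $h$. The coefficients may be operators.

The map $\mathcal D$ raises the degree by one. For classical $Z$,
$$\mathcal DZ\text{ is off-diagonal},\qquad \sigma_\pm(\mathcal DZ)=\pm2ie\,\sigma_\pm(Z). \tag{2.1}$$

At $o$, define
$$\hat k=k/e,\qquad q_{ij}=\hat k_i\hat k_j+(4\xi-1)h_{ij},\qquad q\cdot w=q^{ij}w_{ij}.$$
Averaging over the unit sphere of $h$ gives
$$\mathsf Q(h)w:=\operatorname{avg}\,(q\cdot w)\,q=\tfrac2{15}w^\circ+16(\xi-\tfrac16)^2(\operatorname{tr}_hw)\,h, \tag{2.2}$$
where $w^\circ$ is the trace-free part of $w$. Since ξ ≠ 1/6, the map $\mathsf Q(h)$ is invertible on $\mathcal V$.

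**Lemma 1.** There are classical matrices $C_j$, $j\geq0$, of degree $-j$ and weight ≤ $j$, with the following properties.

1. For every smooth curve $h$, an asymptotic sum $C^\infty(t)\sim\sum C_j$ solves $\dot C=\mathcal DC$ modulo smoothing operators.
2. On $B_{2\delta}\times B_{2\delta}$, the covariance of any Hadamard state on $g_h$ differs from $C^\infty(t)$ by a smooth kernel.
3. The leading symbol of $C_0$ is $\operatorname{diag}(1/2e,\,e/2)$. For $j\ge2$, the term of $C_j$ containing $h^{(j)}$ has, at $o$,
$$\sigma_\pm=\tfrac14(\pm2ie)^{-j}\,q\cdot h^{(j)}. \tag{2.3}$$

*Proof.* We follow the construction of Junker and Gérard–Wrochna [13], keeping track of weights. Operator identities in this proof hold modulo smoothing operators.

Solve $i\dot b-b^2+A=0$ with $b\in\Psi^1$ of principal symbol $b_0=e$. The symbol components $b_j$, homogeneous of degree $1-j$, are uniquely determined by
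$$2e\,b_j=i\dot b_{j-1}+A_j-(\text{terms of degree }2-j\text{ in }b^2\text{ built from }b_0,\dots,b_{j-1}).$$
Here $A_j$ is the component of $A$ of degree $2-j$. By induction, $b_j$ has weight ≤ $j$. Products, adjoints and parametrices preserve this property of symbol components.

Let ν be a parametrix of $b+b^*$, and set
$$W=\binom1{ib}\nu\,(1,\,-ib^*),\qquad C^\infty=W+\tfrac i2\Omega .$$
Define $C_j$ by quantising the $j$-th symbol component of $C^\infty$, cut off near $k=0$. The equation for $b$ gives $\dot\nu=ib\nu-i\nu b^*$, and hence $\dot W=\mathcal DW$. Since $\mathcal D\Omega=0$, statement 1 follows.

The transpose of $b$ solves the same equation, so $b^*=\bar b$ by uniqueness. Therefore ν is real, $b\nu+\bar b\nu=1$, and $b\nu\bar b=\bar b\nu b$. This gives $\overline W=C^\infty+\frac i2\Omega$, with $C^\infty$ real and symmetric.

If $U_b$ is the propagator of $ib$, the bisolution with data $W$ is $U_b(t,0)\nu(0)U_b(t',0)^*$. Its complex conjugate has positive frequency and, modulo a smooth kernel, the canonical antisymmetric part. Subtract it from a Hadamard state on the domain of dependence of $\{t\}\times B_{2\delta}$, where the two field equations agree. The difference has positive frequency and is symmetric modulo a smooth kernel. Transposition reverses the frequency, so the difference is smooth. This proves statement 2.

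Finally, $b_1=i\dot e/2e$ plus a term of weight zero, and the $\ddot h$ term in $\ddot e$ is $-\frac e2\ddot h(\hat k,\hat k)$. Thus the $\ddot h$ term in $2eb_2$ is $\frac14q\cdot\ddot h$. By the recursion, the $h^{(j)}$ term in $b_j$ is
$$\beta=(i/2e)^{j-2}\,q\cdot h^{(j)}/(8e).$$
It contributes $-\operatorname{Re}\beta/2e^2$ to $W_{11}$, $-\operatorname{Im}\beta/2e$ to each of $W_{12}$ and $W_{21}$, and $\operatorname{Re}\beta/2$ to $W_{22}$. Hence $\sigma_+=-\bar\beta/2e$ and $\sigma_-=-\beta/2e$, which is (2.3). ∎

## 3. The response kernel

An *observable* is a finite sum $\mathcal O(Z)=\sum_\alpha P_\alpha ZQ_\alpha^*$, where $P_\alpha$ and $Q_\alpha$ are rows of differential operators. It has *order* $p$ if the orders of $P_\alpha S_0^{-1}$ and $Q_\alpha S_0^{-1}$ add up to at most $p$. A nonzero observable has order at least $-1$.

Define $\sigma_\pm(\mathcal O)$ by requiring that, for off-diagonal $Z$, the principal symbol of $\mathcal O(Z)$ be $\sum_\pm\sigma_\pm(\mathcal O)\sigma_\pm(Z)$.

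Let $\delta_\eta=J_\eta\delta_o$, where $J_\eta$ is a standard even mollifier. Write
$$[B]=\lim_{\eta\to0}(\delta_\eta,B\delta_\eta).$$
This is the value of the kernel of $B$ at $(o,o)$ whenever that kernel is continuous there. Since $\delta_o\in H^{-2}$, it is a bounded functional on operators of order $-4$.

**Lemma 2.** For each compact $\mathcal K\subset\mathcal V_+$ there is $\tau_0\in(0,1)$ with the following property. Let $h:[0,t]\to\mathcal K$ be smooth, with $t\le\tau_0$. Let $U$ be the propagator of $\mathcal A$, and let $\mathcal O$ have order $p$. For $0\le s<t$, put $\tau=t-s$ and
$$r(s)=\big[\mathcal O\big(U(t,s)FU(t,s)^*\big)\big].$$

(a) If $F$ is any matrix of degree $-p-4$, then $r=O(1)$.

(b) If $F$ is classical of degree $-p-3$ and off-diagonal for $h(s)$, then $r=O(1+|\log\tau|)$.

(c) Suppose $F=F(h(s))$, where $F(h)$ is a smooth family as in (b). Then
$$r(s)=-a\log\tau+r_1(s),\qquad r_1=O(1),\qquad \partial_sr_1=O(1+|\log\tau|).$$
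Here $r_1$ is absolutely continuous and, with symbols evaluated at $o$ and $h(t)$,
$$a=(2\pi)^{-3}\sum_\pm\int_{|k|=1}\sigma_\pm(\mathcal O)\sigma_\pm(F)\,dS .$$

The constants depend only on $\mathcal K$, $\|h\|_{C^2}$ and, linearly, on seminorms of $\mathcal O$ and $F$. The bounds in (a) and (b) also hold uniformly before the limit η → 0.

*Proof.* **Step 1: diagonalisation.** With $\beta=\partial_t(\epsilon^{1/2})\epsilon^{-1/2}\in\Psi^0$, we have
$$S_0\mathcal AS_0^{-1}+\dot S_0S_0^{-1}=\begin{pmatrix}i\epsilon&\beta\\ \beta&-i\epsilon\end{pmatrix}\mod\Psi^{-1}.$$
Put $\zeta=(2i)^{-1}\epsilon^{-1}\beta$ and
$$S=\begin{pmatrix}1&\zeta\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\zeta&1\end{pmatrix}S_0.$$
This matrix is exactly invertible and depends only on $(h,\dot h)$. The commutators with ζ cancel the entries β, so
$$\tilde{\mathcal A}:=S\mathcal AS^{-1}+\dot SS^{-1}=\operatorname{diag}(i\epsilon,-i\epsilon)+\mathcal R .$$
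The remainder $\mathcal R$ is bounded in $\Psi^{-1}$ in terms of $\mathcal K$ and $\|h\|_{C^2}$.

By the energy estimate, the propagator $\tilde U$ of $\tilde{\mathcal A}$ is bounded on every Sobolev space. Let $U_\pm$ be the unitary propagators of $\pm i\epsilon$, and $U_0=\operatorname{diag}(U_+,U_-)$. Two applications of Duhamel's formula give
$$\tilde U=U_0+U_1+U_2,\qquad U_1(t,s)=\int_s^tU_0(t,\rho)\mathcal R(\rho)U_0(\rho,s)\,d\rho, \tag{3.1}$$
with $U_j$ bounded of order $-j$.

We now replace $F$ by $\tilde F=S(s)FS(s)^*$ and absorb $S(t)^{-1}$ into $\mathcal O$. Statement (a) is then immediate.

**Step 2: an oscillatory integral.** Let $Y$ be the propagator, over a time $\ell>0$, of $\pm i$ times a bounded continuous family in $\Psi^1$. Assume the principal symbols of this family are real and at least $c|k|$, with $c>0$.

Take ℓ small, depending only on bounds for those principal symbols. The Lax parametrix represents $Y$ near $(o,o)$, up to a bounded smooth kernel, with phase
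$$(x-y)\cdot k\pm\ell\vartheta(x,k).$$
Here ϑ is homogeneous of degree one and equals the time average of the principal symbols up to $O(\ell)$. The amplitude is bounded and classical, with leading term $1+O(\ell)$. The eikonal and transport equations use no time derivatives of the generator, so the bounds do not either. The same is true of Egorov's theorem.

For classical $P$ with principal symbol $p_0$, it follows that
$$[PY]=(2\pi)^{-3}\int e^{\pm i\ell\vartheta(o,k)}\tilde p(k)\,dk+O(1),$$
where $\tilde p$ is bounded and classical, with leading term $p_0(o,k)+O(\ell)$. Since $\vartheta>0$, the kernel of $PY$ is smooth near $(o,o)$, locally uniformly in $\ell>0$. Radial integration gives
$$[PY]=-\frac{\log\ell}{(2\pi)^3}\int_{|k|=1}p_0\,dS+O(1)\qquad(P\in\Psi^{-3}), \tag{3.2}$$
$$[PY]=\frac{\pm i}{(2\pi)^3\ell}\int_{|k|=1}\frac{p_0}{\vartheta}\,dS+O(1+|\log\ell|)\qquad(P\in\Psi^{-2}). \tag{3.3}$$

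The bound $O(1+|\log\ell|)$ also holds for nonclassical symbols in $S^{-3}_{1,0}$: split the integral at $|k|=1/\ell$ and integrate the outer part by parts radially. Applying this to $J_\eta P\,YJ_\eta Y^{-1}$ gives the same bound for the mollified version of (3.2), uniformly in η.

**Step 3: the leading term.** The operator
$$Y_\pm(t,s)=U_\pm(t,s)U_\mp(s,t)$$
is the propagator of $\pm i\epsilon$, with the time argument of ϵ running from $t$ to $s$ and back. Step 2 applies with $\ell=2\tau$ and $\vartheta=e+O(\tau)$. By Egorov's theorem, each product
$$P\,U_\pm(t,s)\,B\,U_\mp(s,t)\,Q^*$$
with classical $P,B,Q$ equals $P'Y_\pm$. Here $P'$ is bounded and classical, and its principal symbol is that of $PBQ^*$ up to $O(\tau)$.

In (b), the diagonal entries of $\tilde F$ contribute operators of order $-4$. So do all terms containing $U_1$ or $U_2$. Formula (3.2) handles the two remaining entries. This proves (b), and also $r_1=O(1)$ in (c).

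**Step 4: the derivative.** In (c), we have $\partial_s(\tilde U\tilde F\tilde U^*)=\tilde UF^\sharp\tilde U^*$, where
$$F^\sharp=\partial_s\tilde F-\tilde{\mathcal A}\tilde F-\tilde F\tilde{\mathcal A}^*.$$
This involves at most two derivatives of $h$. Its diagonal entries have order $-p-4$, because taking a commutator with ϵ does not raise the order. They therefore contribute $O(1)$. Its other two entries have order $-p-2$ and principal symbols $\mp2ie\,\sigma_\pm(F)$.

Insert (3.1) on both sides of these two entries. By (3.3), the term $U_0F^\sharp U_0^*$ contributes $a/\tau+O(1+|\log\tau|)$. Terms containing $U_2$, or $U_1$ twice, have total order $-4$.

A term containing $U_1$ once is an integral over ρ of operators of total order $-3$. By Egorov's theorem, each of these has, up to taking an adjoint, the form $P'Y$ with
$$Y=Y_\pm(t,s)\qquad\text{or}\qquad Y=U_\mp(t,\rho)\,Y_\pm(\rho,s)\,U_\mp(\rho,t).$$
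In the second case, Step 2 applies to the conjugated generator, with $\ell=2(\rho-s)$. The resulting logarithm is integrable in ρ, so these terms contribute $O(1)$.

Integrate the mollified derivative identity over a compact subinterval of $[0,t)$ and let η → 0. By dominated convergence, $\partial_sr=a/\tau+O(1+|\log\tau|)$. This proves (c). ∎

## 4. Two estimates for the stress tensor

Fix a compact $\mathcal K\subset\mathcal V_+$, a smooth curve $h_*:[-1,1]\to\mathcal K$, and invariant Hadamard data $W_0$ for $h_*$.

Call a smooth function $u:[-1,t_1]\to\mathcal V$ *admissible* if it vanishes for $t\le0$ and $h=h_*+u$ takes values in $\mathcal K$. The state on $g_h$ with data $W_0$ is Hadamard for $t<0$, hence everywhere by (H1). Let $T[u]$ and $E[u]$ be the spatial parts of its stress tensor and of (1.1). They are smooth $\mathcal V$-valued functions, and they are independent of $u$ for $t\le0$.

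For $t\geq0$, define
$$\mathcal Lf(t)=-\int_0^t\log(t-s)\dot f(s)\,ds,\qquad X_N(t)=1+\|h\|_{C^N[-1,t]},$$
$$\Phi[u]=\mathcal Lu^{(4)}-\frac{16\pi}{G_N}\mathsf Q(h)^{-1}E[u].$$

**Proposition 3.** There is $\tau_0>0$, depending only on $\mathcal K$, such that for $0\le t\le t_1\le\tau_0$ and admissible $u,\bar u$,
$$|\partial_t^n\Phi[u](t)|\le c_nX_{n+4}(t)\qquad(n\ge0), \tag{4.1}$$
$$|\Phi[u](t)-\Phi[\bar u](t)|\le c\,\|u-\bar u\|_{C^4[0,t]}. \tag{4.2}$$
Apart from the fixed data, $c_n$ depends only on $n$ and a $C^2$ bound for $u$. The constant $c$ depends only on $C^7$ bounds for $u$ and $\bar u$. Neither depends on $t_1$.

*Proof.* **Localisation.** Let $C$ be the covariance of the state on Σ. Choose a cutoff $\chi_1$ supported in $B_{2\delta}$ and equal to 1 on $B_\delta$. On the torus, solve $\partial_t\hat C=\mathcal D\hat C$ with
$$\hat C(0)=C^\infty(0)+\chi_1\big(C(0)-C^\infty(0)\big)\chi_1 .$$
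This initial value can be chosen independently of $u$. By Lemma 1, $\hat C(t)$ is a smooth classical family with expansion $\sum C_j$. By finite propagation speed, $\hat C(t)=C(t)$ near $(o,o)$ for a time depending only on $\mathcal K$.

Fix a spatial vector $z\neq0$. The kernel of a classical operator $B$ of integer order has an expansion
$$B(o,\rho z)=\sum_{j\ge1}c_j\rho^{-j}+c\log\rho+\operatorname{Pf}B+o(1).$$
The finite part Pf is a continuous linear functional, and $\operatorname{Pf}B=[B]$ when $B$ has order $-4$.

In (H2), substitute $\phi=v^{-1/2}\psi$ and $\ddot\psi=-A\psi$, and take constant terms in ρ. This gives
$$T=\operatorname{Pf}\mathcal O(\hat C)+(\text{weight}\le4),\qquad \mathcal O=\mathcal O_0+\mathcal O_1+\mathcal O_2,$$
where the observable $\mathcal O_j$ has order $1-j$ and weight ≤ $j$.

Total spatial derivatives do not affect principal symbols. Modulo these, the leading spatial part of (1.2) is
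$$\partial_i\phi\,\partial_j\phi+(\tfrac12-2\xi)h_{ij}(\dot\phi^2-|\nabla\phi|^2).$$
Hence $\sigma_\pm(\mathcal O_0)=eq/2v$.

Put $N=n+4$. Differentiating $n$ times, and using $\partial_t\hat C=\mathcal D\hat C$, gives
$$\partial_t^nT=\sum_{j=0}^{n+2}\operatorname{Pf}\mathcal O^n_j(\hat C)+(\text{weight}\le N). \tag{4.3}$$
Here $\mathcal O_j^n$ has order $n+1-j$ and weight ≤ $j$. Indeed, differentiating a coefficient adds one to the weight. The part of $\mathcal D$ without $V$ adds one to the order. The part with $V$ lowers the order by one and adds at most two to the weight. By (2.1),
$$\sigma_\pm(\mathcal O_0^n)=(\pm2ie)^n\,eq/2v. \tag{4.4}$$

**Remainders.** Put
$$Z_M=\hat C-\sum_{j\le M}C_j,\qquad F_M=(\mathcal D-\partial_t)\sum_{j\le M}C_j .$$
Then $Z_M$ has degree $-M-1$, its initial value is independent of $u$, and
$$Z_M(t)=U(t,0)Z_M(0)U(t,0)^*+\int_0^tU(t,s)F_M(s)U(t,s)^*\,ds. \tag{4.5}$$
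By the first statement of Lemma 1,
$$F_M+\mathcal DC_{M+1}\ \text{ has degree }-M-1. \tag{4.6}$$
Thus $F_M$ is off-diagonal of degree $-M$. It is a polynomial in the derivatives of $h$, and these can be prescribed freely at any given time. So each coefficient of that polynomial is also off-diagonal of degree $-M$.

**Proof of (4.1).** Define the *excess* of a monomial $h^{(l_1)}\cdots h^{(l_r)}$ to be $\sum(l_i-2)_+$. Interpolation on $[-1,t]$ between $C^2$ and $C^N$ gives
$$\|h^{(l)}\|_\infty\lesssim X_N^{(l-2)_+/(N-2)}\qquad(l\le N).$$
A monomial of excess at most $N-2$ is therefore $O(X_N)$, even if its factors are evaluated at different times.

For $M\ge2$, the monomials of $F_M$ either have weight ≤ $M+1$, or arise from $V$ times a monomial of weight ≤ $M$. Hence they all have excess at most $M-2$, except the linear term in $h^{(M+1)}$, whose excess is $M-1$.

In the $j$-th term of (4.3), take $M=N-j\geq2$. Then
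$$\operatorname{Pf}\mathcal O_j^n(\hat C)=[\mathcal O_j^n(Z_M)]+(\text{weight}\le N).$$
The observable has order $p=M-3$, so Lemma 2(a) and (b) apply to the two parts of (4.5). For $j\ge1$, the total excess is at most
$$(j-2)_++M-1\le N-2,$$
and the term is $O(X_N)$.

For $j=0$, the same bound holds except for the term $F_N^{\rm top}(h)\,h^{(N+1)}$ of $F_N$. This term comes from $-\partial_tC_N$. By (2.3) and (4.4),
$$\sigma_\pm(\mathcal O_0^n)\,\sigma_\pm(F_N^{\rm top}w)=-\frac{(q\cdot w)\,q}{128\,v\,e^3},$$
which is independent of $n$. Also $\int_{|k|=1}f(\hat k)e^{-3}dS=4\pi v\operatorname{avg}f$. The coefficient in Lemma 2(c) is therefore
$$a=-\mathsf Q(h(t))/128\pi^2 .$$

Write $h^{(N+1)}=h_*^{(N+1)}+u^{(N+1)}$. The first summand contributes $O(1)$. For the second, we integrate the $r_1$ term by parts:
$$\int_0^tr\,u^{(N+1)}ds=a\,\mathcal Lu^{(N)}(t)+r_1(t^-)u^{(N)}(t)-\int_0^t(\partial_sr_1)\,u^{(N)}ds .$$
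The last two terms are $O(X_N)$. Hence
$$\partial_t^nE=\frac{G_N}{16\pi}\mathsf Q(h)\,\mathcal Lu^{(N)}+O(X_N). \tag{4.7}$$

Since $u$ is flat at 0, we have $\partial_t^n\mathcal Lu^{(4)}=\mathcal Lu^{(N)}$. The leading terms in $\partial_t^n\Phi$ thus cancel. The remaining Leibniz terms are multiples of $\partial_t^l(\mathsf Q^{-1})\,\partial_t^{n-l}E$ with $l\ge1$. The first factor has excess at most $l-1$. By (4.7), the second is
$$O(X_{N-l+1})=O\big(X_N^{(N-l-1)/(N-2)}\big).$$
Their product is $O(X_N)$, which proves (4.1).

**Proof of (4.2).** In this part, bars denote quantities for $\bar u$, and $\delta$ denotes the unbarred quantity minus the barred one. We have
$$T=[\mathcal O(Z_4)]+(\text{a smooth function of }h,\dots,h^{(4)}).$$
By (4.5) with $M=6$ and the $C^7$ bound, $\bar Z_5=\bar C_6+\bar Z_6$ is bounded of degree $-6$. Thus $\bar Z_4=\bar C_5+\bar Z_5$ is bounded of degree $-5$. It follows that
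$$\delta T=[\mathcal O(\delta Z_4)]+O(\|\delta u\|_{C^4}).$$

The difference $\delta Z_4$ vanishes at $t=0$ and satisfies
$$(\partial_t-\mathcal D)\delta Z_4=\Xi+(\delta\mathcal D)\bar Z_5,\qquad \Xi=\delta F_4+(\delta\mathcal D)\bar C_5 .$$
The term $(\delta\mathcal D)\bar Z_5$ has degree $-5$ and size $O(\|\delta u\|_{C^2})$, so Lemma 2(a) handles it. Moreover,
$$\Xi=\delta(F_4+\mathcal DC_5)-\mathcal D\,\delta C_5 .$$
By (4.6) and (2.1), Ξ has degree $-4$ and is off-diagonal for $h$.

Now Ξ is a smooth function of the two 5-jets, and it vanishes when they agree. It is affine in $h^{(5)}$, with coefficient $F_4^{\rm top}(h)$. Therefore
$$\Xi=F_4^{\rm top}(h)\,\delta u^{(5)}+\Xi',$$
where Ξ′ is off-diagonal of degree $-4$ and has size $O(\|\delta u\|_{C^4})$. Apply Lemma 2(b) to Ξ′, and Lemma 2(c) to the first term as before. We obtain
$$\delta E=\frac{G_N}{16\pi}\mathsf Q(h)\,\mathcal L\,\delta u^{(4)}+O(\|\delta u\|_{C^4[0,t]}).$$
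Since $\bar E$ is bounded by (4.7), estimate (4.2) follows. ∎

## 5. Proof of Theorem A

Let γ be Euler's constant. Volterra's function
$$\kappa(t)=\int_0^\infty\frac{\mathrm e^{-\gamma\alpha}\,t^{\alpha-1}}{\Gamma(\alpha)}\,d\alpha$$
is positive. By Tonelli's theorem,
$$\int_0^\infty \mathrm e^{-\lambda t}\kappa(t)\,dt=\frac1{\gamma+\log\lambda}\qquad(\lambda\geq1).$$
The Laplace transform of $-\log t$ is $(\gamma+\log\lambda)/\lambda$, so $\kappa*(-\log)=1$. Convolution with κ therefore inverts $\mathcal L$ on smooth functions that are flat at 0. It preserves this class and commutes with derivatives. In the norm $\|f\|_\lambda=\sup_{[0,t_1]}\mathrm e^{-\lambda t}|f(t)|$,
$$\|\kappa*f\|_\lambda\le(\gamma+\log\lambda)^{-1}\|f\|_\lambda. \tag{5.1}$$

**Existence.** Take $h_*$ from the definition of compatibility, modified away from 0 so that it is defined on $[-1,1]$. Let $\mathcal K$ be a compact neighbourhood of its range. For every admissible $u$, the functions $E[u]$ and $\Phi[u]$ are flat at 0. So $E[u]=0$ on $[0,t_1]$ is equivalent to
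$$u^{(4)}=\kappa*\Phi[u]. \tag{5.2}$$

Set $u_0=0$ and $u_{j+1}^{(4)}=\kappa*\Phi[u_j]$, with $u_{j+1}=0$ for $t\le0$. If $t_1$ is small, the bound $|u_j^{(4)}|\le1$ implies that $u_j$ is admissible. By (4.1), it also implies $|\Phi[u_j]|\le c$, with $c$ independent of $t_1$. Fix $t_1$ so small that in addition $c\int_0^{t_1}\kappa\le1$. Then all iterates are admissible and satisfy $|u_j^{(4)}|\le1$.

On this fixed interval, (4.1) and (5.1) give, for each $N\ge4$ and a sufficiently large $\lambda=\lambda_N$,
$$\|u_{j+1}^{(N)}\|_\lambda\le\tfrac12\big(1+\|u_j^{(N)}\|_\lambda\big). \tag{5.3}$$
The iterates are therefore bounded in every $C^N$, and in particular in $C^7$. For large λ, (4.2) and (5.1) now give
$$\|u_{j+1}^{(4)}-u_j^{(4)}\|_\lambda\le\tfrac12\|u_j^{(4)}-u_{j-1}^{(4)}\|_\lambda .$$
The sequence converges in $C^4$, hence in $C^\infty$ by interpolation. By (4.2), its limit solves (5.2).

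Thus $E_{ij}=0$, and (1.3) gives $E_{00}=E_{0i}=0$. Time reversal gives a solution for negative times. The two halves have the same Taylor series at 0, so they join smoothly.

**Uniqueness.** First, the data determine the Taylor series of any solution. They determine $h(0)$, $\dot h(0)$ and $C(0)$. Suppose two solutions have the same derivatives at 0 of all orders below $j$, where $j\ge2$. Let $w$ be the difference of their $j$-th derivatives. Lemma 1 gives $q\cdot w=0$ for every $\hat k$, so $w=0$ by (2.2).

Now choose $h_*$ equal to the first solution near 0. On a short interval, both 0 and the difference of the two solutions solve (5.2). By (4.2) and (5.1) with large λ, they coincide. The states then coincide too.

This argument can be repeated at any time up to which the solutions agree. It gives uniqueness on their common interval. The union of all solutions is the maximal one.

**Continuation.** Suppose that $t_+<\infty$ and that the quantity in Theorem A stays bounded. Since $\dot h=2K$, the metric stays in a compact convex set $\mathcal K\subset\mathcal V_+$ on $[0,t_+)$. The curvature component in the theorem is, up to sign, $\dot K_{ij}-K_{il}K^l{}_j$. Hence $h$ is bounded in $C^2$.

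Move the time origin so close to $t_+$ that $t_+<\tau_0(\mathcal K)$. Choose $h_*:[-1,1]\to\mathcal K$ equal to $h$ near the new origin. For each $t_1<t_+$, the function $u=h-h_*$, extended by zero to the past, is admissible and solves (5.2).

The argument for (5.3) gives
$$\|u^{(N)}\|_{\lambda_N}\le\tfrac12\big(1+\|u^{(N)}\|_{\lambda_N}\big),$$
with $\lambda_N$ independent of $t_1$. So every derivative of $h$ is bounded up to $t_+$, and $h$ extends smoothly past $t_+$.

By (H1), the state extends as a Hadamard state. The tensor $E_{ab}$ is smooth and vanishes for $t<t_+$, so the data at $t_+$ are compatible. Local existence extends the solution, contradicting maximality. The argument at $t_-$ is the same. ∎

## 6. Proof of Theorem B

By Borel's lemma, choose $h_*:\mathbb R\to\mathcal V_+$ with the given Taylor series. Section 5 produces a solution with the Taylor series of $h_*$, so it suffices to find a state making $h_*$ compatible.

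Normalise $v(0)=1$. In this section operators act on Σ, and $C$ denotes the covariance of $(\phi,\dot\phi)$ at $t=0$. Passing from ψ to φ changes no leading symbol.

Let $\mathcal S$ be the convex set of covariances of invariant Hadamard states on $g_{h_*}$. It is nonempty by the deformation argument of [9]. Indeed, modify the equation for ψ in the past so that eventually $h$ is constant and $V=1$, and evolve its ground state, which is invariant.

Each $C\in\mathcal S$ is a matrix of classical pseudodifferential operators. This follows from Lemma 1, homogeneity, and smoothness at spacelike separation. If $D$ is a smooth, real, symmetric, invariant kernel and $C+D+\frac i2\Omega\ge0$, then $C+D\in\mathcal S$.

Define affine maps from $\mathcal S$ to the corresponding spaces of invariant tensors:
$$\ell_{-2}=\langle T_{0i}\rangle(0),\qquad \ell_{-1}=\langle T_{00}\rangle(0),\qquad \ell_n=\partial_t^n\langle T_{ij}\rangle(0)\quad(n\ge0).$$
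Their changes under $C\mapsto C+D$ are given by observables applied to $D$. These have order 1 for $\ell_{-2}$ and $\ell_{-1}$, and order $n+1$ for $\ell_n$ with $n\geq0$. We show that all these quantities can be prescribed simultaneously.

**Lemma 4.** Let $C\in\mathcal S$ and $n\ge-2$, and let $y$ lie in the target space of $\ell_n$. There are $C_\lambda\in\mathcal S$ such that, as λ → ∞,
$$\ell_j(C_\lambda)\to\ell_j(C)\quad(j<n),\qquad \ell_n(C_\lambda)\to\ell_n(C)+y .$$
If $n\ge1$, then also $C_\lambda-C\to0$ in $C^{n-1}_{\rm loc}(\Sigma\times\Sigma)$.

*Proof.* Let $f\in C_c^\infty(T_o\Sigma)$ be real, even and invariant under the isotropy group. Transport it to every tangent space by $\mathcal G$. For large λ, let $B_\lambda$ be the operator whose kernel is the symmetrisation of $\lambda^3f(\lambda\exp_x^{-1}x')$.

This operator is smoothing, invariant and properly supported. Its local symbol is $\hat f_x(k/\lambda)+\lambda^{-1}f_\lambda(x,k/\lambda)$, where $f_\lambda$ is bounded in the Schwartz class. For $d>0$, this has two consequences.

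- The symbols of $\lambda^{-d}B_\lambda$ are bounded in $S^{-d}_{1,0}$ and tend to zero in every class of higher order.
- If $P$ and $Q$ are classical and their orders add up to $d-3$, rescaling $k$ gives
$$\lambda^{-d}[PB_\lambda Q]\to(2\pi)^{-3}\int p_0(o,k)\hat f(k)\,dk, \tag{6.1}$$
where $p_0$ is the principal symbol of $PQ$.

*The case $n=-2$.* Take $f\neq0$ radial, and let $Y$ be an invariant vector field. Add to $C$ the positive kernel
$$\lambda^{-5}\binom{B_\lambda}{YB_\lambda}\binom{B_\lambda}{YB_\lambda}^{*}.$$
The change of $\ell_{-2}$ tends to $(2\pi)^{-3}\int(Y\cdot k)k_i|\hat f|^2dk=cY_i$, with $c>0$. This attains every $y$.

*Perturbations for $n\ge-1$.* Put $d=n+4$ for even $n$, and $d=n+3$ for odd $n$. With $b=\lambda^{-d}B_\lambda$, set
$$X=\begin{pmatrix}b&0\\0&-b\end{pmatrix}\ \ (n\text{ even}),\qquad X=\begin{pmatrix}0&0\\b&0\end{pmatrix}\ \ (n\text{ odd}),$$
$$C_\lambda=C+XC+CX^*+2XCX^* .$$
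Since $X\Omega+\Omega X^*=0$, we have
$$C_\lambda+\tfrac i2\Omega=(1+X)(C+\tfrac i2\Omega)(1+X)^*+X(C-\tfrac i2\Omega)X^*\ \ge0 .$$
Thus $C_\lambda\in\mathcal S$.

The terms linear in $X$ are bounded of degree $-n-4$, and the quadratic term is bounded of degree $-2n-8$. Each tends to zero in any higher degree. This proves the $C^{n-1}_{\rm loc}$ convergence. It also shows that the quadratic term contributes $o(1)$ to every $\ell_j$ with $j\le n$.

*The case $n\ge0$.* For $n\ge1$, counting orders shows that the changes of $\ell_j$, $j<n$, tend to zero. For $n=0$, the leading symbol of the perturbation is a multiple of $\operatorname{diag}(1/e,-e)$. The leading parts $\frac12(\dot\phi^2+|\nabla\phi|^2)$ and $\dot\phi\,\partial_i\phi$ of $\ell_{-1}$ and $\ell_{-2}$ annihilate it, so the same conclusion holds.

To leading order, $\sigma_\pm$ of the perturbation is $\lambda^{-d}\hat f(k/\lambda)$ for even $n$, and $\mp i\lambda^{-d}\hat f(k/\lambda)/2e$ for odd $n$. By (4.4) and (6.1), the change of $\ell_n$ tends to
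$$c_n\int e^{d-3}\hat f(k)\,q\,dk,\qquad c_n\ne0 .$$
This is linear in $f$. Suppose $w\in\mathcal V$ is orthogonal to all these values. The function $e^{d-3}q\cdot w$ is even and invariant under the isotropy group. Averaging over $\pm1$ and the closure of that group in $O(3)$ shows that it annihilates $\hat f$ for every test function $f$. It therefore vanishes, and $w=0$ by (2.2). So every $y$ is attained.

*The case $n=-1$.* Take $f$ radial. The perturbation $D=C_\lambda-C$ has $D_{11}=0$ and $D_{21}=bC_{11}$. By (1.2) and homogeneity, the change of $\ell_{-1}$ is
$$\tfrac12[D_{22}]+2\xi\theta[D_{21}]=[bC_{12}]+2\xi\theta[bC_{11}]+o(1).$$
By Lemma 1, $C_{12}$ has order $-1$. Since $C_{12}+C_{12}^*=\partial_tC_{11}$, the even part of its principal symbol is
$$\tfrac12\partial_t(2ve)^{-1}=\big(K(\hat k,\hat k)-\theta\big)/4e .$$
The angular average of $K(\hat k,\hat k)$ is θ/3. By (6.1), the change of $\ell_{-1}$ tends to
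$$(\xi-\tfrac16)\,\theta\,(2\pi)^{-3}\int\frac{\hat f(k)}e\,dk .$$
Since θ ≠ 0, this can be any real number.

It remains to show that the change of $\ell_{-2}$ tends to zero. That change is the derivative of the kernel of $bC_{11}$ in its second argument, at $(o,o)$. This kernel is constant on the diagonal. The derivative is therefore half the same derivative of $bC_{11}-C_{11}b$.

The leading symbols of $b$ and $C_{11}$ are both functions of $e$, so their Poisson bracket vanishes. The commutator is thus bounded of order $-5$, and it tends to zero in every higher order. Its kernel tends to zero in $C^1$, as required. ∎

**Finitely many conditions.** Put $L_n=(\ell_{-2},\dots,\ell_n)$. By induction and Lemma 4, $L_n(\mathcal S)$ is dense in its finite-dimensional target space. It is also convex, so $L_n$ is onto.

Now let $n\ge1$ and $C\in\mathcal S$. Let $\mathcal N$ be the convex set of $C'\in\mathcal S$ satisfying
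$$\|C'-C\|_{C^{n-1}(\Sigma_n\times \Sigma_n)}<2^{-n},$$
where $\Sigma_n$ is the closed metric ball of radius $n$ about $o$.

Every segment in $\mathcal S$ starting at $C$ initially lies in $\mathcal N$. Since $L_n$ is onto, $L_n(C)$ is an interior point of the convex set $L_n(\mathcal N)$. By Lemma 4, $L_n(C)+(0,2y)$ lies in the closure of this set for every $y$. The midpoint $L_n(C)+(0,y)$ therefore lies in the set itself. So within $\mathcal N$ we can prescribe $\ell_n$ exactly while keeping all earlier $\ell_j$ fixed.

**All conditions.** Choose $C^{[0]}\in\mathcal S$ such that $\ell_{-2},\ell_{-1},\ell_0$ have the values required by (1.1). Successively correct $\ell_1,\ell_2,\dots$ in the way just described. The corrections are summable in $C^\infty_{\rm loc}$. Positivity and invariance pass to the limit, which differs from $C^{[0]}$ by a smooth kernel. The limit therefore lies in $\mathcal S$, and every $\ell_n$ has its required value.

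For this state, $E_{ij}$ is flat at 0 and $E_{00}(0)=E_{0i}(0)=0$. By (1.3), all components of $E_{ab}$ are flat at 0. The data are compatible, which proves Theorem B. ∎

## References

1. P. Meda, N. Pinamonti, D. Siemssen, *Existence and uniqueness of solutions of the semiclassical Einstein equation in cosmological models*, Ann. Henri Poincaré 22 (2021) 3965; arXiv:2007.14665.
2. N. Pinamonti, Commun. Math. Phys. 305 (2011) 563; arXiv:1001.0864.
3. N. Pinamonti, D. Siemssen, Commun. Math. Phys. 334 (2015) 171; arXiv:1309.6303.
4. H. Gottschalk, D. Siemssen, *The cosmological semiclassical Einstein equation as an infinite-dimensional dynamical system*, Ann. Henri Poincaré 22 (2021) 3915; arXiv:1809.03812.
5. B. A. Juárez-Aubry, B. S. Kay, T. Miramontes, D. Sudarsky, JCAP 01 (2023) 040, arXiv:2205.11671; JCAP 10 (2024) 002, arXiv:2406.01498.
6. B. A. Juárez-Aubry, *Recent developments in semiclassical gravity*, arXiv:2509.02051.
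7. S. Galanda, P. Meda, S. Murro, N. Pinamonti, G. Schmid, *The semiclassical Einstein–Klein–Gordon system: asymptotic analysis of Minkowski spacetime*, arXiv:2604.01047.
8. M. J. Radzikowski, Commun. Math. Phys. 179 (1996) 529.
9. S. A. Fulling, M. Sweeny, R. M. Wald, Commun. Math. Phys. 63 (1978) 257; S. A. Fulling, F. J. Narcowich, R. M. Wald, Ann. Phys. 136 (1981) 243.
10. C. Gérard, *Microlocal Analysis of Quantum Fields on Curved Spacetimes*, EMS, 2019; arXiv:1901.10175.
11. V. Moretti, Commun. Math. Phys. 232 (2003) 189; S. Hollands, R. M. Wald, Rev. Math. Phys. 17 (2005) 227.
12. S. M. Christensen, Phys. Rev. D 14 (1976) 2490.
13. W. Junker, Rev. Math. Phys. 8 (1996) 1091; C. Gérard, M. Wrochna, Commun. Math. Phys. 325 (2014) 713, arXiv:1209.2604.
14. M. E. Taylor, *Pseudodifferential Operators*, Princeton University Press, 1981; R. T. Seeley, *Complex powers of an elliptic operator*, Proc. Sympos. Pure Math. 10 (1967) 288.
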